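\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square,numbers]{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Polya}{P\'{o}lya }
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
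\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Classification of exchangeable urn processes\\ with finitely many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An urn process adds one ball at a time, and the distribution of the new color is a fixed function of the current proportions. Hill, Lane and Sudderth proved in 1987 that an exchangeable urn process with two colors is P\'{o}lya, i.i.d.\ or deterministic, and observed that this fails for three colors. The more recent classification of exchangeable measure-valued \Polya sequences allows any number of colors, but only linear reinforcement. We classify the exchangeable urn processes with any finite number of colors and an arbitrary urn function. If all colors occur with positive probability, then the process is exchangeable if and only if it is a coarsening at random of finitely many independent \Polya urns. The urn function is then a rational maximum likelihood estimator, and the prior is a multilinear image of a product of Dirichlet distributions. For continuous urn functions, the result extends from integer to real initial compositions. As a consequence, we determine the statistical models on a finite space whose plug-in maximum likelihood predictions are exactly Bayesian.
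\end{abstract}

\section{Introduction}

The \Polya urn is the basic example of a learning rule that generates an exchangeable sequence. An urn initially holds $\alpha_j>0$ balls of color $j$, for $j=1,\ldots,k$, and one ball is added at each step. Let $X_n$ be the color of the $n$th added ball and $U_n$ the vector of color counts after $n$ steps, with total $|U_n|$. The \Polya rule is
\begin{equation}\label{eq:intro:polya}
\PP(X_{n+1}=j\mid X_1,\ldots,X_n)=\frac{U_{n,j}}{|U_n|}.
\end{equation}
It produces an exchangeable sequence with a Dirichlet prior, and its extension to general spaces produces the Dirichlet process \cite{blackwell1973}. The predictive approach to Bayesian inference takes such rules as the primary object, and so it has to decide which of them are compatible with exchangeability; see \cite{fong2023,fortini2025}.

Hill, Lane and Sudderth \cite{hill1980,hill1987} kept a single feature of \eqref{eq:intro:polya}, namely that the prediction is determined by the proportions in the urn. An \textit{urn process} is a sequence with
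\begin{equation}\label{eq:intro:urn}
\PP(X_{n+1}=j\mid X_1,\ldots,X_n)=f_j\Bigl(\frac{U_n}{|U_n|}\Bigr),
\end{equation}
where the \textit{urn function} $f$ is any map from the simplex to itself. They proved in \cite{hill1987} that, for two colors and an integer initial composition, an exchangeable urn process is a \Polya urn, an i.i.d.\ sequence, or a sequence whose terms are all equal. They also gave a three-color exchangeable urn process of none of these types \cite[p.\,1591]{hill1987}, which El-Dakkak, Peccati and Pr\"unster \cite{dakkak2014} extended to a parametric family.

Further progress has concerned urns with linear reinforcement, known on general spaces as \textit{measure-valued \Polya sequences} (MVPS). Berti, Dreassi, Leisen, Pratelli and Rigo \cite{berti2023} showed that an MVPS is exchangeable if its reinforcement kernel is a conditional distribution of the base measure, and Sariev and Savov \cite{sariev2024} proved the converse. Chorbadzhiyska, Sariev and Savov \cite{chorbadzhiyska2025} added colors with no reinforcement, and showed that an exchangeable MVPS is driven by one latent \Polya sequence. These results explain the examples of \cite{hill1987,dakkak2014}. However, they assume that the prediction is a ratio of linear functions of the counts. Related characterizations of the Dirichlet prior also prescribe the form of the prediction, through linearity \cite{diaconis1979} or a sufficientness postulate \cite{zabell1982,sariev2025}. To our knowledge, the exchangeable processes \eqref{eq:intro:urn} have not been classified for any $k\geq3$.

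In this paper, we classify them for all $k$. Apart from a degenerate case in which some color is always missing, the answer is as follows. There are finitely many independent latent \Polya urns, and at each step a ball is drawn from each of them. The observed color reveals the outcomes of some of these draws, and its conditional probability does not depend on the outcomes that stay hidden. In terms of the urn function,
\begin{equation}\label{eq:intro:answer}
f_j(u)=\lambda_j\prod_{b:\,j\in T_b}\frac{u_{S_b(j)}}{u_{T_b}},\qquad\mbox{where }u_S=\sum_{i\in S}u_i.
\end{equation}
Here $T_b$ is the set of colors that reveal the draw from urn $b$, the set $S_b(j)\subset T_b$ consists of the colors that reveal the same outcome as $j$, and the constants $\lambda_j$ satisfy a finite system of linear equations. Exchangeable MVPSs correspond to at most one latent urn. With several latent urns one obtains, for instance, all discrete Bayesian networks, as well as models that cannot be generated by consulting the urns one after another.

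That such constructions are exchangeable is a matter of Dirichlet conjugacy. The content of the theorem is that there are no others, although $f$ is not assumed to be rational, or even continuous. The proof has an analytic and an algebraic part. The first shows that $\log f$ is the gradient of a function $H$ satisfying
\begin{equation}\label{eq:intro:pde}
\partial_i\partial_j(\partial_i-\partial_j)H=0\qquad\mbox{for all }i,j,
\end{equation}
which forces each $f_j$ to be a product of powers of the subset sums $u_S$. The second shows that, if such products add up to one, then their factors can always be grouped as in \eqref{eq:intro:answer}.

Section \ref{section:algebra} presents the algebraic part, which involves no urns. Section \ref{section:model} defines the processes under study. The classification and its consequences are stated in Section \ref{section:results}, and all proofs are collected in Section \ref{section:proofs}.

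\subsection{Contributions}

\begin{itemize}
\item Theorem \ref{thm:main} classifies the non-degenerate exchangeable urn processes with $k$ colors. It covers arbitrary urn functions with a rational initial composition, which includes the setting of \cite{hill1987}, and continuous urn functions with a real initial composition. Proposition \ref{prop:sharp} settles the degenerate case and shows that a hypothesis of this kind is needed.

\item Theorem \ref{thm:algebra} determines all probability vectors whose coordinates are products of powers of subset sums. In the language of algebraic statistics, it classifies the Horn maps \cite{huh2014,duarte2021} whose matrix has rows equal, up to sign, to indicator vectors.

\item Corollaries \ref{cor:few} and \ref{cor:mvps} recover the theorem of \cite{hill1987} and the finite-color case of the classification in \cite{sariev2024,chorbadzhiyska2025}, and give the complete list for three colors. We do not treat infinite color spaces.

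\item Corollary \ref{cor:plugin} identifies the models on a finite space for which maximum likelihood prediction with pseudo-counts agrees with Bayesian prediction under some prior.
\end{itemize}

\section{Algebraic detour}\label{section:algebra}

Throughout, $k\geq2$, $[k]=\{1,\ldots,k\}$, $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$ and $\OO=(0,\infty)^k$. The unit vectors are $e_j$, and $\one_S$ is the indicator vector of a set $S$. For $u\in\RR^k$ and $S\subseteq[k]$, we write $u_S=\sum_{j\in S}u_j$ and $|u|=u_{[k]}$. The same convention applies to vector-valued functions, so that $f_S=\sum_{j\in S}f_j$. The set of probability vectors on $[k]$ is $\Delta$, and $\Delta^\circ=\Delta\cap\OO$.

\subsection{Coarsening schemes}\label{section:schemes}

Let $m\geq0$. For $b=1,\ldots,m$, let $\cP_b$ be a partition of a set $T_b\subseteq[k]$ into at least two non-empty blocks, and let $S_b(j)$ be the block containing $j\in T_b$. A \textit{configuration} is a choice of blocks $s=(s_1,\ldots,s_m)\in\cP_1\times\cdots\times\cP_m$. A color $j$ is \textit{compatible} with $s$, written $j\sim s$, if $s_b=S_b(j)$ for every $b$ such that $j\in T_b$.

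\begin{definition}\label{def:scheme}
A \textit{coarsening scheme} is a tuple $\cC=(\lambda;\cP_1,\ldots,\cP_m)$, with $\lambda\in\OO$, such that
\begin{equation}\label{eq:normalization}
\sum_{j:\,j\sim s}\lambda_j=1\qquad\mbox{for every configuration }s.
\end{equation}
It is \textit{reduced} if none of the sets $T_b$ is a block of any of the partitions. When $m=0$, condition \eqref{eq:normalization} means that $|\lambda|=1$.
\end{definition}

By \eqref{eq:normalization}, a scheme is a rule for reporting a configuration $s$: choose a compatible color $j$ with probability $\lambda_j$. The report discloses the coordinates $s_b$ with $j\in T_b$, and its probability is the same under all configurations compatible with it. This is coarsening at random in the sense of Heitjan and Rubin \cite{heitjan1991}.

Let $\Theta$ be the set of tuples $\eta=(\eta_1,\ldots,\eta_m)$, where $\eta_b$ is a strictly positive probability vector on $\cP_b$. Its dimension is $d=\sum_b(\#\cP_b-1)$. For $\eta\in\Theta$ and $u\in\OO$, define
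\begin{equation}\label{eq:phi}
\phi_j(\eta)=\lambda_j\prod_{b:\,j\in T_b}\eta_b\bigl(S_b(j)\bigr),\qquad\hat\eta_b(u)(S)=\frac{u_S}{u_{T_b}}\quad\mbox{for }S\in\cP_b.
\end{equation}
We put $\cM_\cC=\phi(\Theta)$ and $f^\cC=\phi\circ\hat\eta$, so that $f^\cC$ is the function in \eqref{eq:intro:answer}.

\begin{lemma}\label{lem:scheme}
For every coarsening scheme $\cC$,
\begin{enumerate}
\item $\cM_\cC\subseteq\Delta^\circ$ and $\hat\eta(\phi(\eta))=\eta$ for all $\eta\in\Theta$; in particular, $\phi$ is an immersion, $m\leq d\leq k-1$, and $f^\cC(p)=p$ for $p\in\cM_\cC$;
\item for $u\in\OO$, the point $f^\cC(u)$ is the unique maximizer of $p\mapsto\sum_ju_j\log p_j$ on $\cM_\cC$.
\end{enumerate}
\end{lemma}

Since $m\leq k-1$, there are finitely many possible lists of partitions for each $k$. Given the list, the possible weights are the positive solutions of the linear system \eqref{eq:normalization}.

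\subsection{Products of subset sums}\label{section:products}

Let $\lambda\in\OO$, and let $c=(c_S)$ be a family of real numbers indexed by the non-empty subsets of $[k]$. Consider the functions
\begin{equation}\label{eq:product}
f_j(u)=\lambda_j\prod_{S\ni j}u_S^{\,c_S},\qquad\mbox{for }u\in\OO\mbox{ and }j\in[k].
\end{equation}
We call the pair $(\lambda,c)$ \textit{admissible} if $\sum_{S\ni j}c_S=0$ for every $j$, and $\sum_jf_j=1$ on $\OO$. For a coarsening scheme, $f^\cC$ has the form \eqref{eq:product} with exponents
\begin{equation}\label{eq:exponents}
c_S=\#\{b:S\in\cP_b\}-\#\{b:T_b=S\},
\end{equation}
and the pair is admissible by Lemma \ref{lem:scheme}. The converse is the algebraic half of the classification.

\begin{theorem}\label{thm:algebra}
For every admissible pair $(\lambda,c)$, there exists a reduced coarsening scheme $\cC$ with weights $\lambda$ that satisfies \eqref{eq:exponents}. In particular, the $c_S$ are integers and the function \eqref{eq:product} equals $f^\cC$.
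\end{theorem}

\begin{remark}\label{rem:horn}
Building on Kapranov \cite{kapranov1991}, Huh \cite{huh2014} proved that a rational maximum likelihood estimator (MLE) is a \textit{Horn map}, that is, a product of integer powers of linear forms with exponents matching the coefficients. Duarte, Marigliano and Sturmfels \cite{duarte2021} developed the version for models in $\Delta^\circ$, and showed that staged trees provide examples. With integer exponents, \eqref{eq:product} is a Horn map whose matrix has rows $\pm\one_S$. Those works characterize Horn maps through a rational identity, or through discriminants, and Theorem \ref{thm:algebra} solves the identity for this class of matrices. Our proof does not use their results. Its last step is close in spirit to the theorem of Kaibel and Wolff \cite{kaibel2000} that simple $0/1$-polytopes are products of simplices. The splitting into classes that precedes it was suggested by the Cayley structure of dual defective toric varieties \cite{furukawa2021}.
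\end{remark}

\section{The model}\label{section:model}

\subsection{Preliminaries}

By de Finetti's theorem, an exchangeable sequence $(X_n)_{n\geq1}$ in $[k]$ is conditionally i.i.d.\ given a random element $\tilde P$ of $\Delta$, whose law $Q$ is the \textit{prior}. Any given string of colors with count vector $\mathbf n\in\NN_0^k$ then has probability $\int p^{\mathbf n}Q(dp)$, where $p^{\mathbf n}=\prod_jp_j^{n_j}$.

We call a sequence \textit{non-degenerate} if, with positive probability, all $k$ colors occur in it, and \textit{degenerate} otherwise. An exchangeable sequence is non-degenerate if and only if $Q(\Delta^\circ)>0$, and then every finite string has positive probability. For $k=2$, the degenerate exchangeable sequences are those with $X_1=X_2=\cdots$ a.s., which are called deterministic in \cite{hill1987}.

\subsection{Urn processes}

It is convenient to regard an urn function as a map $f:\OO\to\Delta$ such that $f(tu)=f(u)$ for all $t>0$. Given $\alpha\in\OO$, put $U_n=\alpha+\sum_{i=1}^ne_{X_i}$. The sequence $(X_n)_{n\geq1}$ is an \textit{urn process} with initial composition $\alpha$ and urn function $f$, denoted UP$(\alpha,f)$, if
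\begin{equation}\label{eq:urn}
\PP(X_{n+1}=j\mid X_1,\ldots,X_n)=f_j(U_n)\qquad\mbox{a.s., for all }n\in\NN_0\mbox{ and }j\in[k].
\end{equation}
Its law depends only on the values of $f$ on the lattice
\[\Lambda=\alpha+\NN_0^k.\]
Continuity of $f$ always refers to the open set $\OO$; nothing is required at the boundary of the simplex.

For comparison, let $\theta>0$, $\nu\in\Delta^\circ$, and let $R$ be a non-negative $k\times k$ matrix with rows $R_1,\ldots,R_k$. An MVPS$(\theta,\nu,R)$ on $[k]$ is a sequence with
\begin{equation}\label{eq:mvps}
\PP(X_{n+1}=\cdot\mid X_1,\ldots,X_n)=\frac{\theta\nu+\sum_{i=1}^nR_{X_i}}{\theta+\sum_{i=1}^n|R_{X_i}|}.
\end{equation}
We will see in the proof of Corollary \ref{cor:mvps} that an exchangeable MVPS on $[k]$ is always an urn process with a continuous urn function, for a suitable real $\alpha$.

\subsection{Coarsened \Polya sequences}\label{section:coarsened}

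Let $\cC$ be a coarsening scheme and $\alpha\in\OO$. Consider the hierarchical model
\begin{equation}\label{eq:hierarchy}
\begin{aligned}
X_n\mid Y,\tilde\eta\ &\overset{ind.}{\sim}\ \bigl(\lambda_j\one_{\{j\sim Y_n\}}\bigr)_{j\in[k]},\\
Y_n\mid\tilde\eta\ &\overset{i.i.d.}{\sim}\ \tilde\eta_1\otimes\cdots\otimes\tilde\eta_m,\\
\tilde\eta_b\ &\overset{ind.}{\sim}\ \mathrm{Dirichlet}(\alpha_S:S\in\cP_b).
\end{aligned}
\end{equation}
The $m$ coordinates of $Y=(Y_n)_{n\geq1}$ are independent \Polya sequences, and $X_n$ is a coarsened report of the configuration $Y_n$. We call a sequence with the law of $(X_n)_{n\geq1}$ a \textit{coarsened \Polya sequence} with parameters $(\alpha,\cC)$. The next statement is the usual conjugacy computation, familiar from Bayesian networks \cite{spiegelhalter1990}.

\begin{proposition}\label{prop:conjugacy}
The sequence $(X_n)_{n\geq1}$ in \eqref{eq:hierarchy} is exchangeable and non-degenerate, with $\tilde P=\phi(\tilde\eta)$, and it is a UP$(\alpha,f^\cC)$. Given $X_1,\ldots,X_n$, the law of $\tilde\eta$ is as in \eqref{eq:hierarchy}, with $\alpha$ replaced by $U_n$.
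\end{proposition}

\section{Results}\label{section:results}

\subsection{The classification}\label{section:classification}

\begin{theorem}\label{thm:main}
Let $(X_n)_{n\geq1}$ be a UP$(\alpha,f)$ with $k\geq2$ colors. Suppose that $\alpha$ has rational coordinates, or that $f$ is continuous. Then the following are equivalent:
\begin{enumerate}
\item $(X_n)_{n\geq1}$ is exchangeable and non-degenerate;
\item $f=f^\cC$ on $\Lambda$, for some coarsening scheme $\cC$;
\item $(X_n)_{n\geq1}$ is a coarsened \Polya sequence with parameters $(\alpha,\cC)$, for some coarsening scheme $\cC$.
\end{enumerate}
In that case, $\cC$ can be chosen reduced, and its weights $\lambda$ and exponents \eqref{eq:exponents} are determined by $\alpha$ and the law of the process. If $f$ is continuous, then $f=f^\cC$ on all of $\OO$.
\end{theorem}

Thus the prior of a non-degenerate exchangeable urn process is the image under $\phi$ of a product of Dirichlet distributions, and Proposition \ref{prop:conjugacy} gives its posterior. The partitions themselves need not be unique. For example, the three-color \Polya urn arises from the single partition $\{\{1\},\{2\},\{3\}\}$, and also from the pair $\{\{1\},\{2,3\}\}$, $\{\{2\},\{3\}\}$.

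Since $f^\cC$ does not involve $\alpha$, the theorem has the following consequence. If a continuous urn function gives a non-degenerate exchangeable process from one initial composition, then it does so from all of them. The same is true for an arbitrary urn function and integer initial compositions, because $\Lambda$ then meets every rational ray in $\OO$.

The next result completes the picture. In both of its cases, the proportions in the urn determine the counts, and so \eqref{eq:urn} is no restriction.

\begin{proposition}\label{prop:sharp}
Let $\alpha\in\OO$.
\begin{enumerate}
\item Every degenerate exchangeable sequence in $[k]$ is a UP$(\alpha,f)$ for some continuous $f$.
\item If $1,\alpha_1,\ldots,\alpha_k$ are linearly independent over $\mathbb Q$, then every exchangeable sequence in $[k]$ is a UP$(\alpha,f)$ for some $f$.
\end{enumerate}
\end{proposition}

In particular, for integer $\alpha$, the exchangeable urn processes are exactly the coarsened \Polya sequences and the exchangeable sequences whose prior is carried by the boundary of $\Delta$.

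\begin{remark}\label{rem:oresato}
If the $f_j$ were known to be rational functions, then the probabilities of strings would form a hypergeometric term, and the Ore--Sato theorem \cite{abramov2002} would express them through gamma functions of linear forms. In Theorem \ref{thm:main}, rationality is a conclusion. It is obtained from the positivity of the prior and the homogeneity of $f$, by way of \eqref{eq:intro:pde}.
\end{remark}

\subsection{Few colors and linear reinforcement}\label{section:few}

\begin{corollary}\label{cor:few}
Under the assumptions of Theorem \ref{thm:main}, let $(X_n)_{n\geq1}$ be exchangeable and non-degenerate. If $k=2$, then $f$ is constant or equal to $u/|u|$ on $\Lambda$. If $k=3$, then, up to a permutation of the colors, $f$ agrees on $\Lambda$ with a constant or with one of
\[\frac{u}{|u|},\qquad\Bigl(\frac{u_1}{|u|},\ a\,\frac{u_2+u_3}{|u|},\ (1-a)\frac{u_2+u_3}{|u|}\Bigr),\qquad\Bigl(\frac{a\,u_1}{u_1+u_2},\ \frac{a\,u_2}{u_1+u_2},\ 1-a\Bigr),\]
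where $0<a<1$.
\end{corollary}

The case $k=2$ with integer $\alpha$ is the theorem of \cite{hill1987}. The second function in the display, with $a=1/2$, is their three-color example, and the third is a \Polya urn with a null color in the sense of \cite{chorbadzhiyska2025}. All of these have at most one latent urn. The next corollary, which restates the finite case of the results in \cite{sariev2024,chorbadzhiyska2025}, shows that this property singles out linear reinforcement.

\begin{corollary}\label{cor:mvps}
A sequence in $[k]$ is an exchangeable MVPS \eqref{eq:mvps} if and only if it is a coarsened \Polya sequence for some $\alpha$ and some scheme with $m\leq1$.
\end{corollary}

For $m=1$, the blocks of $\cP_1$ are the diagonal blocks of the reinforcement matrix, and $[k]\setminus T_1$ is the set of colors with no reinforcement. New processes appear with four colors.

\begin{example}[Bayesian networks]\label{ex:networks}
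Let the colors be the states $x=(x_v)$ of finitely many variables, each with at least two values, indexed by the vertices of a directed acyclic graph. For each vertex $v$ and each value $y$ of its parents, partition the set $\{x:x_{\mathrm{pa}(v)}=y\}$ according to $x_v$. Each configuration is compatible with exactly one color, so the weights $\lambda_x=1$ define a scheme. Then $\cM_\cC$ is the Bayesian network of the graph, and $f^\cC$ is its usual MLE.

The smallest case that is not saturated has two independent binary variables, with
\[f_{xy}(u)=\frac{(u_{x0}+u_{x1})(u_{0y}+u_{1y})}{|u|^2},\qquad\mbox{for }x,y\in\{0,1\}.\]
The support of the prior is a non-convex surface. Since $\phi$ is affine when $m\leq1$, this process is not an MVPS.
\end{example}

In Example \ref{ex:networks}, the color can be generated by consulting latent urns one at a time, each choice depending on the earlier outcomes. This is not always possible.

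\begin{example}[A non-sequential urn]\label{ex:five}
Let $k=5$, and take $\lambda=(1,\ldots,1)$ and
\[\cP_1=\{\{1,4\},\{3,5\}\},\qquad\cP_2=\{\{2,4\},\{1,5\}\},\qquad\cP_3=\{\{3,4\},\{2,5\}\}.\]
This encodes a well-known partition of the three-dimensional cube into three edges and two opposite vertices, so \eqref{eq:normalization} holds. The urn function is
\[f=\bigl(x(1-y),\ y(1-z),\ z(1-x),\ xyz,\ (1-x)(1-y)(1-z)\bigr),\]
where
\[x=\frac{u_1+u_4}{|u|-u_2},\qquad y=\frac{u_2+u_4}{|u|-u_3},\qquad z=\frac{u_3+u_4}{|u|-u_1}.\]
Suppose that $f$ also came from a scheme whose colors are the leaves of a decision tree that queries the latent urns. The urn at the root would have $T_b=[5]$, and \eqref{eq:exponents} would give $c_{[5]}<0$. But the exponents are determined by $f$, and here $c_{[5]}=0$.
\end{example}

\subsection{Plug-in prediction}\label{section:plugin}

A standard way to predict within a model $\cM\subseteq\Delta^\circ$ is to add pseudo-counts $\alpha$ to the data and use the resulting MLE. This rule is an urn process, so Theorem \ref{thm:main} decides when it is the predictive rule of a prior.

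\begin{corollary}\label{cor:plugin}
Let $\cM$ be a relatively closed subset of $\Delta^\circ$ such that, for each $u\in\OO$, the function $p\mapsto\sum_ju_j\log p_j$ has a unique maximizer $\hat p(u)$ on $\cM$. Let $\alpha\in\OO$. Then the UP$(\alpha,\hat p)$ is exchangeable if and only if $\cM=\cM_\cC$ for some coarsening scheme $\cC$.
\end{corollary}

In particular, the MLE must be a rational function of the data, and every model whose MLE is not rational is excluded, whatever the pseudo-counts. Rationality alone is not enough. The Hardy--Weinberg model has MLE $(a^2,2a(1-a),(1-a)^2)$ with $a=(2u_1+u_2)/(2|u|)$. Since $2u_1+u_2$ is not a multiple of a subset sum, its plug-in rule is never exchangeable.

We leave open the extension of Theorem \ref{thm:main} to infinite color spaces, where only the linear case \cite{sariev2024,chorbadzhiyska2025} is understood.

\section{Proofs}\label{section:proofs}

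\subsection{Proofs of the results in Section \ref{section:algebra}}

\begin{proof}[Proof of Lemma \ref{lem:scheme}]
We have $\phi_j(\eta)=\sum_s\lambda_j\one_{\{j\sim s\}}\prod_b\eta_b(s_b)$, so \eqref{eq:normalization} gives $|\phi(\eta)|=1$. Fix $b$. For $S\in\cP_b$, we can write $\phi_S(\eta)=\eta_b(S)\rho_S$, where $\rho_S$ does not depend on $\eta_b$. The $\phi_j$ with $j\notin T_b$ do not depend on $\eta_b$ either. Hence $\sum_S\eta_b(S)\rho_S$ is constant in $\eta_b$, which means that the $\rho_S$ are all equal. Therefore $\phi_S(\eta)/\phi_{T_b}(\eta)=\eta_b(S)$, and (i) follows. For (ii), note that
\[\sum_ju_j\log\phi_j(\eta)=\sum_ju_j\log\lambda_j+\sum_b\sum_{S\in\cP_b}u_S\log\eta_b(S),\]
and maximize over each $\eta_b$ separately.
\end{proof}

The proof of Theorem \ref{thm:algebra} rests on three lemmas. In them, $(\lambda,c)$ is an admissible pair, $f$ is given by \eqref{eq:product}, and $\cS=\{S:c_S\neq0\}$.

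\begin{lemma}\label{lem:integer}
All the $c_S$ are integers.
\end{lemma}

\begin{proof}
Choose $u\in\OO$ such that the numbers $z_S=-u_S/\#S$ are distinct as $S$ runs over the non-empty subsets of $[k]$. The functions $z\mapsto f_j(u+z\one_{[k]})$ are holomorphic near $0$, have sum one, and can be continued along every path that avoids the points $z_S$. Fix $S$, and continue them along a loop that winds once around $z_S$ and has winding number zero around the other points. This multiplies $f_j$ by $e^{2\pi\mathrm ic_S}$ if $j\in S$, and leaves it unchanged otherwise. The sum is still one, so $(e^{2\pi\mathrm ic_S}-1)f_S(u)=0$. Since $f_S(u)>0$, the claim follows.
\end{proof}

Thus $f$ is rational, and the identity $\sum_jf_j(u)=1$ holds at every $u\in\RR^k$ such that $u_S\neq0$ for all $S\in\cS$. Define
\[r_S(u)=\frac{f_S(u)}{u_S},\qquad\mbox{for }S\in\cS\mbox{ and }u\in\OO.\]
We split $\cS$ into \textit{classes}, putting $S$ and $S'$ in the same class when $r_S$ and $r_{S'}$ are the same function.

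\begin{lemma}\label{lem:classes}
Let $\cK$ be a class, and let $c^\cK_S=c_S\one_{\{S\in\cK\}}$. Then $(\lambda',c^\cK)$ is admissible for some $\lambda'\in\OO$.
\end{lemma}

\begin{proof}
The matrix $\partial_i\log f_j=\sum_{S\ni i,j}c_S/u_S$ is symmetric. Therefore
\[\sum_if_i\,\partial_i\log f_j=\sum_if_i\,\partial_j\log f_i=\partial_j\sum_if_i=0.\]
It follows that $f$ is constant along the solutions of $\dot u=f(u)$. These solutions are then half-lines, and $f(u+tf(u))=f(u)$ for all $u\in\OO$ and $t\geq0$. By \eqref{eq:product}, this says that
\begin{equation}\label{eq:line}
\prod_{S\in\cS,\,S\ni j}\bigl(1+t\,r_S(u)\bigr)^{c_S}=1,\qquad\mbox{for all }t\geq0\mbox{ and }j\in[k].
\end{equation}
Fix $u\in\OO$ at which the rational functions $r_S$ of different classes take different values. The left side of \eqref{eq:line} is a rational function of $t$ with no zeros or poles, so
\begin{equation}\label{eq:classsum}
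\sum_{S\in\cK',\,S\ni j}c_S=0,\qquad\mbox{for every class }\cK'\mbox{ and every }j.
\end{equation}

Let $\rho$ be the common value of $r_S(u)$ for $S\in\cK$, and put $w=u-f(u)/\rho$. For $S\in\cS$, we have
\[w_S=u_S\bigl(1-r_S(u)/\rho\bigr),\]
which vanishes if and only if $S\in\cK$. Let $v\in\OO$. For small $\epsilon>0$, the identity $\sum_jf_j=1$ holds at $w+\epsilon v$. By \eqref{eq:classsum}, the powers of $\epsilon$ that come from $\cK$ cancel in each $f_j$. In the limit $\epsilon\to0$, the factors $1-r_S(u)/\rho$ cancel within each of the other classes for the same reason. We obtain
\[\sum_j\Bigl(\lambda_j\prod_{S\in\cS\setminus\cK,\,S\ni j}u_S^{\,c_S}\Bigr)\prod_{S\in\cK,\,S\ni j}v_S^{\,c_S}=1.\]
Take $\lambda'_j$ to be the positive number in parentheses.
\end{proof}

The next lemma produces one latent urn.

\begin{lemma}\label{lem:partition}
If $c\neq0$, then there exist a set $T$ with $c_T<0$ and a partition $\cP$ of $T$ such that $c_S>0$ and $r_S=r_T$ for all $S\in\cP$.
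\end{lemma}

\begin{proof}
We use induction on $\#\cS$. Suppose first that there are at least two classes, and let $\cK$ be one of them. By Lemma \ref{lem:classes} and the induction hypothesis, there are a set $T$ with $c^\cK_T<0$ and a partition of $T$ into sets with $c^\cK_S>0$. All these sets belong to $\cK$, so they have the required properties.

Suppose now that there is only one class. It is then enough to find $T$ and $\cP$ with the right signs. Since $c\neq0$ and $\sum_{S\ni j}c_S=0$ for all $j$, some exponent is negative. Let $T$ be minimal under inclusion among the sets with a negative exponent. Let $(S_a)_{a\in\cA}$ list the proper subsets $S$ of $T$ that belong to $\cS$, each repeated $c_S>0$ times. For $j\in T$ and $v\in\RR^T$, define
\[A_j=\{a\in\cA:j\in S_a\},\qquad x(v)=(v_{S_a})_{a\in\cA}=\sum_{j\in T}v_j\one_{A_j}\in\RR^\cA.\]

\medskip\noindent\textit{Step 1 (localization at $T$).} Let $v\in(0,\infty)^T$, and set $u_j=\epsilon v_j$ for $j\in T$ and $u_j=1$ for $j\notin T$. As $\epsilon\to0$,
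\[f_j(u)=\bigl(\mu_j+o(1)\bigr)\,\epsilon^{\,c_T+\#A_j}\,v_T^{\,c_T}\prod_{a\in A_j}v_{S_a},\qquad\mbox{for }j\in T,\]
where $\mu_j=\lambda_j\prod_{S\ni j,\,S\not\subseteq T}(\#(S\setminus T))^{c_S}>0$ does not depend on $v$. Let $N=\min_{j\in T}\#A_j$. Since $f_j\leq1$, we have $N\geq-c_T\geq1$. Consider the polynomial
\[\Phi(x)=\sum_{j\in T:\,\#A_j=N}\mu_j\prod_{a\in A_j}x_a,\]
which is homogeneous of degree $N$ and affine in each variable. The ratio $f_{S_a}(u)/f_T(u)$ converges to $x_a\partial_a\Phi(x)/\Phi(x)$, evaluated at $x=x(v)$. On the other hand, this ratio equals $v_{S_a}/v_T$, because $r_{S_a}=r_T$. Hence
\begin{equation}\label{eq:birch}
\partial_a\Phi(x(v))=\frac{\Phi(x(v))}{v_T},\qquad\mbox{for all }a\in\cA.
\end{equation}
Euler's identity for $\Phi$ now gives $\sum_av_{S_a}=Nv_T$, and therefore $\#A_j=N$ for every $j\in T$. By \eqref{eq:birch} and the chain rule, the derivative of $\log\Phi(x(v))$ in each variable $v_j$ is $N/v_T$. Thus, for some $C>0$,
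\begin{equation}\label{eq:local}
\Phi(x(v))=Cv_T^N,\qquad\partial_a\Phi(x(v))=Cv_T^{N-1},\qquad\sum_av_{S_a}=Nv_T.
\end{equation}
These are polynomial identities, so they hold for all $v\in\RR^T$.

\medskip\noindent\textit{Step 2 (the partition).} Let $L=x(\RR^T)$. Call $a,a'\in\cA$ equivalent if $e_a-e_{a'}\in L$. This is an equivalence relation, because $L$ is a linear space. Fix $i\in T$. We claim that each equivalence class contains exactly one element of $A_i$.

Let $a\notin A_i$. By \eqref{eq:local} with $v=e_i$, we have $\partial_a\Phi(\one_{A_i})>0$, so there is $j\in T$ with $a\in A_j\subseteq A_i\cup\{a\}$. As $\#A_j=\#A_i$, the vector $\one_{A_j}-\one_{A_i}\in L$ equals $e_a-e_{a'}$ for some $a'\in A_i$. Thus every equivalence class meets $A_i$.

Next, suppose that two distinct elements $a,a'$ of $A_i$ are equivalent. Then $y=\one_{A_i}+e_a-e_{a'}$ equals $x(v)$ for some $v\in\RR^T$. The coordinates of $y$ add up to $N$, so \eqref{eq:local} gives $v_T=1$ and $\Phi(y)=C>0$. But $y$ has only $N-1$ non-zero coordinates, and each monomial of $\Phi$ involves $N$ distinct variables. Hence $\Phi(y)=0$, a contradiction. This proves the claim.

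Let $E$ be any equivalence class. By the claim, each $i\in T$ lies in $S_a$ for exactly one $a\in E$. Therefore $\cP=\{S_a:a\in E\}$ is a partition of $T$ into sets with positive exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
We prove, by induction on the integer $\sum_S|c_S|$, that there is a scheme with weights $\lambda$ which satisfies \eqref{eq:exponents}, has $c_{T_b}<0$ for all $b$, and has $c_S>0$ for all blocks $S$. Such a scheme is reduced. If $c=0$, then $|\lambda|=1$ and we take $m=0$.

Otherwise, let $T_1=T$ and $\cP_1=\cP$ be given by Lemma \ref{lem:partition}. The signs show that $T\notin\cP$, so $\cP$ has at least two blocks. Obtain $c'$ from $c$ by adding one to $c_T$ and subtracting one from $c_S$ for each $S\in\cP$. This moves all these exponents towards zero, and preserves the sums $\sum_{S\ni j}c_S$. For a strictly positive probability vector $\eta$ on $\cP$, put
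\[\lambda^\eta_j=\lambda_j\,\eta(S_1(j))\quad\mbox{for }j\in T,\qquad\lambda_j^\eta=\lambda_j\quad\mbox{for }j\notin T.\]
Let $f'$ be the function \eqref{eq:product} of the pair $(\lambda^\eta,c')$. Then $f'_j=f_j$ for $j\notin T$, and
\[f'_T=\sum_{S\in\cP}f_S\,\eta(S)\frac{u_T}{u_S}=u_T\sum_{S\in\cP}\eta(S)\,r_S=u_T\,r_T=f_T.\]
Therefore $(\lambda^\eta,c')$ is admissible. By induction, there is a list $\cP_2,\ldots,\cP_m$ with exponents $c'$ and the required signs, such that
\begin{equation}\label{eq:affine}
\sum_{j\sim(s_2,\ldots,s_m)}\lambda_j^\eta=1,\qquad\mbox{for all }(s_2,\ldots,s_m)\in\cP_2\times\cdots\times\cP_m.
\end{equation}
The list may depend on $\eta$, but there are only finitely many possible lists. For each of them, the equations \eqref{eq:affine} are affine in $\eta$. Finitely many proper affine subspaces cannot cover an open simplex, so one list satisfies \eqref{eq:affine} for all $\eta$. Letting $\eta$ tend to the point mass at $s_1\in\cP_1$, we get \eqref{eq:normalization} for $(\lambda;\cP_1,\ldots,\cP_m)$. This scheme has exponents $c$ and the required signs.
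\end{proof}

\subsection{Proof of the result in Section \ref{section:coarsened}}

\begin{proof}[Proof of Proposition \ref{prop:conjugacy}]
Given $\tilde\eta$, the $X_n$ are i.i.d.\ with law $\phi(\tilde\eta)\in\Delta^\circ$. The likelihood of a string with count vector $\mathbf n$ is
\[\phi(\eta)^{\mathbf n}=\lambda^{\mathbf n}\prod_b\prod_{S\in\cP_b}\eta_b(S)^{\mathbf n_S}.\]
Hence the $\tilde\eta_b$ are independent a posteriori, and Dirichlet with parameters $((U_n)_S:S\in\cP_b)$. Their posterior means are $\hat\eta_b(U_n)$. Since $\phi$ is affine in each $\eta_b$, the predictive distribution is $\phi(\hat\eta(U_n))=f^\cC(U_n)$.
\end{proof}

\subsection{Proofs of the results in Section \ref{section:classification}}

In the next two lemmas, $(X_n)_{n\geq1}$ is an exchangeable non-degenerate UP$(\alpha,f)$. Let $Q_0\neq0$ be the restriction of its prior to $\Delta^\circ$, and define
\[M(u)=\int p^{\,u-\alpha}\,Q_0(dp).\]
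This function is holomorphic and bounded by one on $\{u\in\mathbb C^k:\operatorname{Re}u\in\alpha+\OO\}$, and it is positive on $\alpha+\OO$. Put $\Lambda^+=\alpha+\NN^k$. For $u\in\Lambda^+$, the monomial $p^{u-\alpha}$ vanishes on the boundary of $\Delta$, so $M(u)$ is the probability of any string with count vector $u-\alpha$. By \eqref{eq:urn},
\begin{equation}\label{eq:ratio}
f_j(u)=\frac{M(u+e_j)}{M(u)},\qquad\mbox{for }u\in\Lambda^+.
\end{equation}

\begin{lemma}\label{lem:rational}
If $\alpha$ has rational coordinates, then $f$ agrees on $\Lambda$ with a continuous urn function.
\end{lemma}

\begin{proof}
We use the following consequence of the Blaschke condition \cite[Theorem 15.23]{rudin1987}: a bounded holomorphic function on a right half-plane that vanishes on an infinite real arithmetic progression is identically zero.

Choose $q\in\NN$ with $q\alpha\in\NN^k$. If $t\in1+q\NN$ and $u\in\Lambda$, then $tu\in\Lambda^+$. Since $f(tu)=f(u)$, equation \eqref{eq:ratio} shows that
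\[G_j(t,u)=M(tu+e_j)M(u)-M(u+e_j)M(tu)\]
vanishes for $t\in1+q\NN$ and $u\in\Lambda^+$. For such $t$, the function $G_j(t,\cdot)$ is bounded and holomorphic on the domain of $M$. Treating one coordinate at a time, we conclude that it is identically zero. Now fix $u\in\alpha+\OO$. The function $G_j(\cdot,u)$ is bounded and holomorphic on $\{\operatorname{Re}t>1\}$ and vanishes on $1+q\NN$, so it is identically zero too.

It follows that $\tilde f_j(u)=M(u+e_j)/M(u)$ is constant along rays in $\alpha+\OO$. Every ray in $\OO$ eventually stays in $\alpha+\OO$, and $\sum_j\tilde f_j=1$, so $\tilde f$ extends to a continuous urn function. For $u\in\Lambda$, we have $f(u)=f((1+q)u)=\tilde f((1+q)u)=\tilde f(u)$.
\end{proof}

\begin{lemma}\label{lem:pde}
Suppose that $f$ is continuous. Then $f$ is strictly positive, and there is a function $H\in C^1(\OO)$, homogeneous of degree one, such that $\partial_jH=\log f_j$ for all $j$. Moreover, $H$ satisfies \eqref{eq:intro:pde} on $\OO$ in the sense of distributions.
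\end{lemma}

\begin{proof}
Let $F=\log M$, a smooth convex function on $\alpha+\OO$, and let $g_j=\log f_j$. Then \eqref{eq:ratio} reads
\begin{equation}\label{eq:increment}
F(u+e_j)-F(u)=g_j(u),\qquad\mbox{for }u\in\Lambda^+.
\end{equation}

\medskip\noindent\textit{Step 1 (the potential).} For $x\in\OO$, put $H(x)=\log\|p^x\|_{L^\infty(Q_0)}$. This function is finite, convex and homogeneous of degree one. As $t\to\infty$,
\[t^{-1}F(\alpha+tx)=\log\|p^x\|_{L^t(Q_0)}\longrightarrow H(x).\]
The functions on the left are convex in $x$, so the convergence is locally uniform on $\OO$. Let $u^t=\alpha+\lceil tx\rceil\in\Lambda^+$, with the ceiling taken in each coordinate, and let $0<\epsilon<x_j$. For $t\epsilon\geq1$, convexity and \eqref{eq:increment} give
\[\frac{F(u^t)-F(u^t-t\epsilon e_j)}{t\epsilon}\leq g_j(u^t)\leq\frac{F(u^t+t\epsilon e_j)-F(u^t)}{t\epsilon}.\]
Since $f(u^t)\to f(x)$, we obtain in the limit
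\[\frac{H(x)-H(x-\epsilon e_j)}{\epsilon}\leq g_j(x)\leq\frac{H(x+\epsilon e_j)-H(x)}{\epsilon}.\]
In particular, $g_j$ is finite, hence continuous. The last quotient lies between $g_j(x)$ and $g_j(x+\epsilon e_j)$, so $H\in C^1$ and $\nabla H=g$. By homogeneity, $H(x)=\langle x,g(x)\rangle$.

\medskip\noindent\textit{Step 2 ($g$ is locally Lipschitz).} For $0<\delta<1/k$, let $\OO_\delta=\{u\in\OO:\min_ju_j\geq\delta|u|\}$, and let $K$ bound all the $|g_j|$ on $\OO_{\delta/3}$. Take $u\in\Lambda^+\cap\OO_\delta$ with $|u|$ large, and choose $v\in\Lambda^+$ with $|v_j-u_j/2|\leq1$ for all $j$. Then $u_j-v_j\geq\delta|u|/3$, and the box $\prod_j[u_j/2-1,u_j]$ is contained in $\OO_{\delta/3}$.

Consider a lattice segment from $w$ to $w+\ell e_j$ in this box. The function $g_j=\partial_jH$ is non-decreasing along it, so comparing a sum with an integral gives
\[F(w+\ell e_j)-F(w)=\sum_{i=0}^{\ell-1}g_j(w+ie_j)\geq H(w+\ell e_j)-H(w)-2K.\]
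Joining $v$ to $u$ by $k$ such segments, we get $F(u)-F(v)\geq H(u)-H(v)-2kK$. Further, $H(u)-H(u/2)=\langle u/2,g(u)\rangle$, and replacing $u/2$ by $v$ shows that $H(u)-H(v)\geq\langle u-v,g(u)\rangle-2kK$. Finally, $F(u)-F(v)\leq\langle u-v,\nabla F(u)\rangle$ by convexity. Together, these inequalities yield
\begin{equation}\label{eq:gap}
\sum_j(u_j-v_j)\bigl(g_j(u)-\partial_jF(u)\bigr)\leq4kK.
\end{equation}

Let $\EE_u$ denote expectation under the posterior $p^{u-\alpha}Q_0(dp)/M(u)$. Then $f_j(u)=\EE_u[p_j]$ and $\partial_jF(u)=\EE_u[\log p_j]$. The second derivative of the logarithm is at most $-1$ on $(0,1]$, so
\[g_j(u)-\partial_jF(u)=\log\EE_u[p_j]-\EE_u[\log p_j]\geq\tfrac12\operatorname{Var}_u(p_j).\]
Thus all the terms in \eqref{eq:gap} are non-negative, and $\operatorname{Var}_u(p_j)\leq24kK/(\delta|u|)$ for every $j$. By \eqref{eq:ratio},
\begin{equation}\label{eq:lipschitz}
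|f_j(u+e_i)-f_j(u)|=\frac{|\operatorname{Cov}_u(p_i,p_j)|}{f_i(u)}\leq\frac{24kKe^K}{\delta|u|}.
\end{equation}

Now let $x,y$ belong to a compact box $B\subset\OO$. Join $\alpha+\lceil tx\rceil$ to $\alpha+\lceil ty\rceil$ by a shortest lattice path, which has at most $t\|x-y\|_1+k$ steps. For large $t$, its points lie in $\OO_\delta$ and satisfy $|u|\geq\kappa t$, where $\delta,\kappa>0$ depend only on $B$. Summing \eqref{eq:lipschitz} along the path and letting $t\to\infty$, we see that $f$ is Lipschitz on $B$. Since $f$ is positive, so is $g$.

\medskip\noindent\textit{Step 3 (the equation).} For $h>0$ and $x\in\OO$, define
\[a_j^h(x)=\frac{H(x+he_j)-H(x)-hg_j(x)}{h^2}=\frac1h\int_0^1\bigl(g_j(x+she_j)-g_j(x)\bigr)\,ds.\]
Put $D=H-F$. If $x=hu$ with $u\in\Lambda^+$, then homogeneity and \eqref{eq:increment} give $a_j^h(x)=(D(u+e_j)-D(u))/h$. Difference operators commute, so
\[a_j^h(x+he_i)-a_j^h(x)=a_i^h(x+he_j)-a_i^h(x),\qquad\mbox{for }x\in h\Lambda^+.\]
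Let $\psi\in C_c^\infty(\OO)$. For small $h$, all points of the grid $h(\alpha+\mathbb Z^k)$ near the support of $\psi$ belong to $h\Lambda^+$. Multiplying by $h^{k-1}\psi(x)$ and summing by parts, we obtain
\begin{equation}\label{eq:byparts}
h^k\sum_{x\in h\Lambda^+}\Bigl(a_j^h(x)\frac{\psi(x)-\psi(x-he_i)}{h}-a_i^h(x)\frac{\psi(x)-\psi(x-he_j)}{h}\Bigr)=0.
\end{equation}
For $y\in\OO$, let $y^h$ be the grid point with $y\in y^h+[0,h)^k$. By Step 2, $a_j^h(y^h)$ is bounded on compact sets, uniformly for small $h$. If $g$ is differentiable at $y$, then
\[g_j(y^h+she_j)-g_j(y^h)=sh\,\partial_jg_j(y)+o(h),\]
uniformly in $s\in[0,1]$, and so $a_j^h(y^h)\to\frac12\partial_jg_j(y)$. By Rademacher's theorem, this holds for almost every $y$. Writing \eqref{eq:byparts} as an integral in $y$ and using dominated convergence, we get
\[\int_\OO\bigl(\partial_jg_j\,\partial_i\psi-\partial_ig_i\,\partial_j\psi\bigr)\,dy=0.\]
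The pointwise derivatives of a locally Lipschitz function are its distributional derivatives. Hence $\partial_i\partial_j^2H=\partial_j\partial_i^2H$, which is \eqref{eq:intro:pde}.
\end{proof}

\begin{lemma}\label{lem:solution}
Let $H\in C^1(\OO)$ be homogeneous of degree one and satisfy \eqref{eq:intro:pde} in the sense of distributions. Then there are real numbers $c_S$ such that $H(u)-\sum_{S\neq\emptyset}c_Su_S\log u_S$ is affine.
\end{lemma}

\begin{proof}
Let $I\subset\RR[\xi_1,\ldots,\xi_k]$ be the ideal generated by the polynomials $\xi_i\xi_j(\xi_i-\xi_j)$. Every $P\in I$ satisfies $P(\partial)H=0$, and vanishes at all the vectors $\one_S$. Since $\xi_i^2\xi_j\equiv\xi_i\xi_j^2$ modulo $I$, two monomials with the same degree and the same set of variables are congruent. The homogeneous polynomials of degree $k$ therefore span a space of dimension at most $2^k-1$ modulo $I$.

For a non-empty set $S$ with smallest element $i_S$, define
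\[P_S(\xi)=\prod_{i\in S}\xi_i\prod_{j\notin S}(\xi_{i_S}-\xi_j).\]
This polynomial is homogeneous of degree $k$, and $P_S(\one_{S'})$ equals one if $S'=S$ and zero otherwise. Hence the $2^k-1$ polynomials $P_S$ are linearly independent modulo $I$, and they form a basis in degree $k$.

Let $W=P_S(\partial)H$. If $j\notin S$, then $\xi_jP_S\in I$, so $\partial_jW=0$. If $i,i'\in S$, then $(\xi_i-\xi_{i'})P_S\in I$, so $\partial_iW=\partial_{i'}W$. The distribution $W$ is homogeneous of degree $1-k$, so Euler's identity becomes $u_S\,\partial_iW=(1-k)W$ for $i\in S$. It follows that all first derivatives of $u_S^{k-1}W$ vanish on $\OO$. Thus $W=\gamma_Su_S^{1-k}$ for a constant $\gamma_S$.

Let $\chi(t)=t\log t$, so that $\chi^{(k)}(t)=(-1)^k(k-2)!\,t^{1-k}$. For a homogeneous polynomial $P$ of degree $\ell$, we have $P(\partial)\chi(u_S)=P(\one_S)\chi^{(\ell)}(u_S)$. Put $c_S=(-1)^k\gamma_S/(k-2)!$ and
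\[G=H-\sum_Sc_S\chi(u_S).\]
Then $G$ is annihilated by $I$ and by every $P_S(\partial)$. Consequently, all its derivatives of order $k$ vanish, and $G$ is a polynomial. Its second derivatives are homogeneous of degree $-1$, so they are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The law of an urn process is determined by the values of $f$ on $\Lambda$, so Proposition \ref{prop:conjugacy} shows that (ii) implies (iii), and that (iii) implies (i).

Assume (i). By Lemma \ref{lem:rational}, we may suppose that $f$ is continuous. Lemmas \ref{lem:pde} and \ref{lem:solution} give
\[\log f_j(u)=\partial_jH(u)=\log\lambda_j+\sum_{S\ni j}c_S\log u_S,\qquad\mbox{for all }u\in\OO,\]
for some $\lambda\in\OO$ and real numbers $c_S$. Since $f$ is constant on rays, $\sum_{S\ni j}c_S=0$ for every $j$. Since $f$ takes values in $\Delta$, the pair $(\lambda,c)$ is admissible. By Theorem \ref{thm:algebra}, $f=f^\cC$ on $\OO$ for a reduced scheme $\cC$. This proves (ii), as well as the last assertion.

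Finally, every point of $\Lambda$ is visited with positive probability, so $\alpha$ and the law of the process determine $f^\cC$ on $\Lambda$. A polynomial that vanishes on $\Lambda$ is zero, so they determine $f^\cC$ as a rational function. The linear forms $u_S$ are pairwise non-proportional, and unique factorization in \eqref{eq:product} determines $c$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $E\subseteq\Lambda$ be the set of compositions that the exchangeable sequence visits with positive probability. Its predictive distribution depends only on the current composition, and so defines a map $E\to\Delta$. If no two distinct points of $E$ are proportional, then this map extends to an urn function.

In case (i), each $u\in E$ has $u_j=\alpha_j$ for some $j$. If $u\in E$ and $t>1$, then all coordinates of $tu$ exceed those of $\alpha$, so $tu\notin E$. Moreover, $\min_ju_j/|u|\leq|\alpha|/|u|$ on $E$, so a compact subset of $\Delta^\circ$ contains only finitely many of the points $u/|u|$, $u\in E$. A partition of unity on $\Delta^\circ$ then gives a continuous extension with values in the convex set $\Delta$.

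In case (ii), suppose that $\alpha+\mathbf n$ and $\alpha+\mathbf n'$ are proportional. For $i\neq j$, the equation $(\alpha_i+n_i)(\alpha_j+n_j')=(\alpha_i+n_i')(\alpha_j+n_j)$ says that $\alpha_i(n_j'-n_j)+\alpha_j(n_i-n_i')$ is an integer. Hence $\mathbf n=\mathbf n'$.
\end{proof}

\subsection{Proofs of the results in Sections \ref{section:few} and \ref{section:plugin}}

\begin{proof}[Proof of Corollary \ref{cor:few}]
By Theorem \ref{thm:main} and Lemma \ref{lem:scheme}, $f=f^\cC$ on $\Lambda$ for a scheme with $d\leq k-1$. If $d=0$, then $f^\cC$ is constant. If $d=k-1$, then $\cM_\cC$ is open in $\Delta^\circ$ and $f^\cC$ is the identity on it, so the rational function $f^\cC$ equals $u/|u|$.

The remaining case is $k=3$ and $d=1$, where there is one partition with two blocks. Up to a permutation, it is $\{\{1\},\{2,3\}\}$ or $\{\{1\},\{2\}\}$. Condition \eqref{eq:normalization} reads $\lambda_1=\lambda_2+\lambda_3=1$ for the first, and $\lambda_1+\lambda_3=\lambda_2+\lambda_3=1$ for the second. These give the two stated families.
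\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mvps}]
We regard elements of $\RR^k$ as row vectors. Let $(X_n)_{n\geq1}$ be an exchangeable MVPS$(\theta,\nu,R)$. If $R=0$, then it is i.i.d., which is the case $m=0$. Otherwise, put $w_x=\nu_x/(\theta+|R_x|)>0$ for $x\in[k]$. Since $X_2$ has law $\nu$, we have $\nu=\theta|w|\nu+wR$. Summing the coordinates gives $1-\theta|w|=|wR|>0$, and so $\theta\nu=\alpha R$ with $\alpha=\theta w/|wR|\in\OO$.

Thus \eqref{eq:mvps} is a UP$(\alpha,f)$ with the continuous urn function $f(u)=uR/|uR|$. No column of $R$ is zero, because $\alpha R$ is strictly positive, so $f$ is strictly positive and the process is non-degenerate. By Theorem \ref{thm:main}, $f=f^\cC$ for a reduced scheme. In lowest terms, the denominator of $f_j^\cC$ is $\prod_{b:\,j\in T_b}u_{T_b}$, and it must divide the linear form $|uR|$. It follows that all the sets $T_b$ coincide, and then that $m\leq1$.

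Conversely, the case $m=0$ is an MVPS with $R=0$. If $m=1$, let $R_x=(\lambda_j\one_{\{j\sim S_1(x)\}})_{j\in[k]}$ for $x\in T_1$, and $R_x=0$ for $x\notin T_1$. By \eqref{eq:normalization}, $|uR|=u_{T_1}$, and so $f^\cC(u)=uR/|uR|$. The UP$(\alpha,f^\cC)$ therefore satisfies \eqref{eq:mvps} with $\theta\nu=\alpha R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plugin}]
The map $\hat p$ is a strictly positive urn function. To see that it is continuous, let $u^n\to u$ in $\OO$. Comparison with the likelihood of a fixed point of $\cM$ shows that the $\hat p(u^n)$ stay in a compact subset of $\Delta^\circ$. Each limit point lies in $\cM$ and maximizes the likelihood of $u$, so it equals $\hat p(u)$. Also, $\hat p(p)=p$ for $p\in\cM$ by Gibbs' inequality, so $\hat p(\OO)=\cM$.

If the UP$(\alpha,\hat p)$ is exchangeable, then Theorem \ref{thm:main} gives $\hat p=f^\cC$ on $\OO$. Hence $\cM=f^\cC(\OO)=\cM_\cC$, by Lemma \ref{lem:scheme}(i). Conversely, if $\cM=\cM_\cC$, then $\hat p=f^\cC$ by Lemma \ref{lem:scheme}(ii), and Proposition \ref{prop:conjugacy} applies.
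\end{proof}

\begin{thebibliography}{99}

\bibitem{abramov2002}
S.~A. Abramov and M.~Petkov\v{s}ek. On the structure of multivariate hypergeometric terms. \textit{Adv. in Appl. Math.}, 29:386--411, 2002.

\bibitem{berti2023}
P.~Berti, E.~Dreassi, F.~Leisen, L.~Pratelli, and P.~Rigo. Kernel based Dirichlet sequences. \textit{Bernoulli}, 29:1321--1342, 2023.

\bibitem{blackwell1973}
D.~Blackwell and J.~B. MacQueen. Ferguson distributions via P\'olya urn schemes. \textit{Ann. Statist.}, 1:353--355, 1973.

\bibitem{chorbadzhiyska2025}
Y.~R. Chorbadzhiyska, H.~Sariev, and M.~Savov. Some developments of exchangeable measure-valued P\'olya sequences. arXiv:2505.01594, 2025.

\bibitem{diaconis1979}
P.~Diaconis and D.~Ylvisaker. Conjugate priors for exponential families. \textit{Ann. Statist.}, 7:269--281, 1979.

\bibitem{duarte2021}
E.~Duarte, O.~Marigliano, and B.~Sturmfels. Discrete statistical models with rational maximum likelihood estimator. \textit{Bernoulli}, 27:135--154, 2021.

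\bibitem{dakkak2014}
O.~El-Dakkak, G.~Peccati, and I.~Pr\"unster. Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples. \textit{J. Multivariate Anal.}, 131:51--64, 2014.

\bibitem{fong2023}
E.~Fong, C.~Holmes, and S.~G. Walker. Martingale posterior distributions. \textit{J. R. Stat. Soc. Ser. B}, 85:1357--1391, 2023.

\bibitem{fortini2025}
S.~Fortini and S.~Petrone. Exchangeability, prediction and predictive modeling in Bayesian statistics. \textit{Statist. Sci.}, 40, 2025.

\bibitem{furukawa2021}
K.~Furukawa and A.~Ito. A combinatorial description of dual defects of toric varieties. \textit{Commun. Contemp. Math.}, 23, 2021.

\bibitem{heitjan1991}
D.~F. Heitjan and D.~B. Rubin. Ignorability and coarse data. \textit{Ann. Statist.}, 19:2244--2253, 1991.

\bibitem{hill1980}
B.~M. Hill, D.~Lane, and W.~Sudderth. A strong law for some generalized urn processes. \textit{Ann. Probab.}, 8:214--226, 1980.

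\bibitem{hill1987}
B.~M. Hill, D.~Lane, and W.~Sudderth. Exchangeable urn processes. \textit{Ann. Probab.}, 15:1586--1592, 1987.

\bibitem{huh2014}
J.~Huh. Varieties with maximum likelihood degree one. \textit{J. Algebr. Stat.}, 5:1--17, 2014.

\bibitem{kaibel2000}
V.~Kaibel and M.~Wolff. Simple 0/1-polytopes. \textit{European J. Combin.}, 21:139--144, 2000.

\bibitem{kapranov1991}
M.~M. Kapranov. A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map. \textit{Math. Ann.}, 290:277--285, 1991.

\bibitem{rudin1987}
W.~Rudin. \textit{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\bibitem{sariev2024}
H.~Sariev and M.~Savov. Characterization of exchangeable measure-valued P\'olya urn sequences. \textit{Electron. J. Probab.}, 29:1--23, 2024.

\bibitem{sariev2025}
H.~Sariev and M.~Savov. Sufficientness postulates for measure-valued P\'olya urn sequences. \textit{J. Appl. Probab.}, 62, 2025.

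\bibitem{spiegelhalter1990}
D.~J. Spiegelhalter and S.~L. Lauritzen. Sequential updating of conditional probabilities on directed graphical structures. \textit{Networks}, 20:579--605, 1990.

\bibitem{zabell1982}
S.~L. Zabell. W.~E. Johnson's ``sufficientness'' postulate. \textit{Ann. Statist.}, 10:1090--1099, 1982.

\end{thebibliography}

\end{document}
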